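\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\WH}{WH}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\PGL}{\mathsf{PGL}}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Hb}{\mathbb H}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Oc}{\mathcal O}
\newcommand{\T}{\mathrm T}
\newcommand{\D}{\mathrm D}
\newcommand{\norm}[1]{\left\|#1\right\|}

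\begin{document}

\title[Weak hulls without irreducibility or convexity]{Weak hulls in paracomplex hyperbolic spaces without irreducibility or convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wang, Yao and Zhang characterized the irreducible projective transverse, relatively Anosov, and Anosov subgroups of $\PGL(d+1,\Rb)$ by their actions on convex flow spaces over the paracomplex hyperbolic space. We extend this characterization to all infinite discrete subgroups, and show that for irreducible ones the hypotheses of proper discontinuity and topological transitivity are redundant. We then remove convexity in the Anosov case: a strongly irreducible group that acts properly and cocompactly on the weak hull of a closed invariant set of flags is Anosov if and only if the geodesic flow there is expansive. Zariski dense free groups show that expansiveness is not automatic. Finally, we determine which transverse groups have uniformly hyperbolic weak hulls, and at what rate.
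\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A discrete subgroup of a rank one simple Lie group acts properly on the space of geodesics that join its limit points, and this action shows whether the group is geometrically finite or convex-cocompact. In higher rank, the counterparts of these three classes of groups are the transverse subgroups \cite{KLP17}, the relatively Anosov subgroups \cite{KL,ZZ}, and the Anosov subgroups \cite{Lab,GW}. Their definitions contain two conditions that are automatic in rank one: singular values must diverge, and distinct limit flags must be transverse.

Once both conditions are assumed, much of the rank one picture survives. Kim, Oh and Wang \cite{KOW} proved that a non-elementary transverse group acts properly on a natural flow space, and acts cocompactly exactly when it is Anosov. For Anosov groups, Delarue, Monclair and Sanders \cite{DMS1,DMS2} realized the quotient as the basic set of an Axiom~A flow. Wang, Yao and Zhang \cite{WYZ} recently went in the opposite direction, and recognized the three classes among irreducible subgroups of $\PGL(d+1,\Rb)$ from their actions on flow spaces. In this paper we study which of the hypotheses in their theorem are needed.

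\subsection{Flow spaces}

Let $\Hb_\tau^d=\PGL(d+1,\Rb)/\mathsf P(\Rb^*\times\GL(d,\Rb))$ be the paracomplex hyperbolic space, and let $\varphi^t$ be the geodesic flow on its bundle $\T^1\Hb_\tau^d$ of spacelike unit vectors. The flow line of $z\in\T^1\Hb_\tau^d$ has two transverse endpoints $z^+,z^-$ in the manifold $\Fc$ of flags $x=(x^1,x^d)$, where $x^1$ is a line in the hyperplane $x^d$. The tangent bundle of $\T^1\Hb_\tau^d$ has a canonical invariant splitting $E_u\oplus E_0\oplus E_s$. All of this is made explicit in Section~\ref{sec:returns}.

The \emph{weak hull} of a closed set $\Lambda\subset\Fc$ is
\[\WH(\Lambda):=\{z\in\T^1\Hb_\tau^d: z^+,z^-\in\Lambda\}.\]
The set $\Lambda$ is \emph{transverse} if its distinct points are transverse. If $\Lambda$ is closed, transverse, and has at least two points, we call $U=\WH(\Lambda)$ a \emph{convex flow space} with \emph{endpoint set} $\Lambda_U:=\Lambda$. It is \emph{good} for a discrete group $\Gamma$ if $\Gamma$ preserves it and acts on it properly discontinuously. These are the good flow spaces of \cite{WYZ}; the closedness of $\Lambda_U$, which is used in \cite[Proposition 4.13]{WYZ}, is built into our definition.

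\subsection{The characterization theorem}

Let $\Gamma\subset\PGL(d+1,\Rb)$ be discrete, infinite and irreducible. By \cite[Theorem A]{WYZ}, $\Gamma$ is projective transverse, relatively projective Anosov, or projective Anosov if and only if it has a good flow space that is, respectively, topologically transitive, equipped with a thick-thin decomposition by horoballs, or cocompact. This fails for reducible groups, see Remark~\ref{rem:reducible}.

What is missing for such groups is a weak form of stability. We say that a $\Gamma$-invariant convex flow space $U$ is \emph{contracting} if, for each compact $K\subset U$, the derivative of $\gamma^{-1}\circ\varphi^t$ on $E_s|_z$ tends to $0$ as $t\to+\infty$, uniformly over all $z\in K$ and $\gamma\in\Gamma$ with $\gamma^{-1}\varphi^tz\in K$. No rate and no invariant metric are involved. We also say that $\Lambda\subset\Fc$ \emph{spans} if its lines span $\Rb^{d+1}$ or its hyperplanes have trivial intersection.

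\begin{theoremalpha}\label{thmA}
Let $\Gamma\subset\PGL(d+1,\Rb)$ be any discrete, infinite subgroup.
\begin{enumerate}
\item $\Gamma$ is projective transverse if and only if it has a contracting good flow space $U$.
\item $\Gamma$ is relatively projective Anosov if and only if it has a contracting good flow space $U$ on which $\Gamma\times\Rb$ acts cocompactly.
\item $\Gamma$ is projective Anosov if and only if it has a contracting good flow space $U$ on which $\Gamma$ acts cocompactly.
\item A $\Gamma$-invariant convex flow space whose endpoint set spans is automatically good and contracting. If $\Gamma$ is irreducible, this applies to every $\Gamma$-invariant convex flow space.
\end{enumerate}
In \textup{(1)--(3)}, $\Lambda_U$ contains the limit set $\Lambda_\Gamma$. The difference $\Lambda_U\setminus\Lambda_\Gamma$ consists of isolated points in \textup{(2)}, and is empty in \textup{(3)}.
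\end{theoremalpha}

For irreducible groups, Theorem~\ref{thmA} removes proper discontinuity from all three criteria of \cite{WYZ} and removes transitivity from the first. It also replaces the thick-thin decomposition by a formally weaker condition, see Remark~\ref{rem:thick}; this step rests on a theorem of Gerasimov \cite{Ger}. In particular, \emph{an irreducible discrete group that preserves a non-empty closed transverse set of flags is projective transverse}. The closest earlier results, \cite[Theorem 4.10]{KL} and \cite[Lemma 4.26]{WYZ}, assume in addition a convergence action on that set.

The spanning condition in (4) is sharp. Without spanning or contraction, the three criteria describe a canonical subquotient representation of $\Gamma$, see Proposition~\ref{prop:subquotient}. Since no irreducibility is required, Theorem~\ref{thmA} also transfers to discrete subgroups of other semisimple groups, see Section~\ref{sec:semisimple}.

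\subsection{Weak hulls of non-transverse sets}

Convexity builds transversality into the hypotheses. One would prefer to know that a group is Anosov as soon as it acts properly and cocompactly on the weak hull of some closed invariant set. The next two theorems show that this is false, and that the only obstruction for strongly irreducible groups is the presence of parallel flow lines.

We say that the flow on a $\Gamma$-invariant weak hull $U$ is \emph{expansive} if there is a $\Gamma$-invariant neighborhood $\Oc$ of the diagonal in $U\times U$ such that $z$ and $z'$ have the same endpoints whenever $(\varphi^tz,\varphi^tz')\in\Oc$ for all $t\in\Rb$.

\begin{theoremalpha}\label{thmB}
Let $\Gamma\subset\PGL(d+1,\Rb)$ be discrete and strongly irreducible, and let $\Lambda\subset\Fc$ be non-empty, closed and $\Gamma$-invariant. Suppose that $\Gamma$ acts properly discontinuously and cocompactly on $\WH(\Lambda)$. Then the following are equivalent.
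\begin{enumerate}
\item $\Gamma$ is projective Anosov and $\Lambda=\Lambda_\Gamma$.
\item $\Gamma$ is projective divergent.
\item The flow on $\WH(\Lambda)$ is expansive.
\end{enumerate}
\end{theoremalpha}

\begin{theoremalpha}\label{thmC}
For every $d\geqslant2$, there is a Zariski dense, discrete, free subgroup of $\PGL(d+1,\Rb)$ that is not projective divergent, but acts properly discontinuously and cocompactly on the weak hull of a non-empty closed invariant subset of $\Fc$.
\end{theoremalpha}

Thus a strongly irreducible discrete group is projective Anosov if and only if it acts properly, cocompactly and expansively on a non-empty weak hull. Neither transversality, nor divergence, nor word hyperbolicity is assumed. Compact hyperbolic sets are expansive, whatever their splitting, so this includes a converse to the Axiom~A theorem of \cite{DMS1} for such groups. A Riemannian precedent is the theorem of Ruggiero \cite{Rug} that a closed manifold without conjugate points whose geodesic flow is expansive has a hyperbolic fundamental group.

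We have no convexity-free version of parts (1) and (2) of Theorem~\ref{thmA}. We also do not know whether the standing hypotheses of Theorem~\ref{thmB} alone force $\Gamma$ to be word hyperbolic.

\subsection{Uniform hyperbolicity}

By \cite[Theorem C]{WYZ}, the weak hull of the limit set of a non-elementary, torsion free, relatively projective Anosov group is uniformly hyperbolic for a suitable invariant metric. Our methods give the exact range of this statement. Write $\sigma_1\geqslant\dots\geqslant\sigma_{d+1}$ for singular values, and set
\[b_\Gamma:=2\liminf_{\gamma\to\infty}\frac{\log(\sigma_1/\sigma_2)(\gamma)}{\log(\sigma_1/\sigma_{d+1})(\gamma)}.\]

\begin{theoremalpha}\label{thmD}
Let $\Gamma$ be projective transverse with at least two limit points, and let $U=\WH(\Lambda_\Gamma)$. If $0<b<b_\Gamma$, then $\T(\T^1\Hb_\tau^d)|_U$ has a continuous $\Gamma$-invariant Riemannian metric such that for all $t\geqslant0$, $v\in E_s|_U$ and $v'\in E_u|_U$,
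\[\norm{\D\varphi^t(v)}\leqslant e^{-bt}\norm v\quad\text{and}\quad\norm{\D\varphi^{-t}(v')}\leqslant e^{-bt}\norm{v'}.\]
Conversely, if these inequalities hold up to a multiplicative constant for some such metric and some $b>0$, then $b\leqslant b_\Gamma$.
\end{theoremalpha}

The condition $b_\Gamma>0$ is uniform regularity. It holds for relatively projective Anosov groups \cite{KL,ZZ}, and hence for all their infinite subgroups, finitely generated or not.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} collects definitions and quoted results. Section~\ref{sec:returns} relates returns of the flow to singular values. Theorem~\ref{thmA} is proved in Section~\ref{sec:char}, Theorems~\ref{thmB} and~\ref{thmC} in Section~\ref{sec:nonconvex}, and Theorem~\ref{thmD} in Section~\ref{sec:hyp}.

\section{Divergent groups and convergence actions}\label{sec:prelim}

In this section we fix notation and state the results that we quote. Throughout, $d\geqslant1$, $V=\Rb^{d+1}$ has its Euclidean norm, and matrices have the operator norm. The symbols $\lesssim$ and $\asymp$ denote inequality and equality up to bounded positive factors.

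\subsection{Flags and singular values}

Let $\Nc\subset\End(V)$ be the cone of matrices of rank one and trace zero, on which $\PGL(V)$ acts by $g\cdot\xi:=g\xi g^{-1}$. For $x\in\Fc$, choose a unit vector $v_x\in x^1$ and a unit covector $\phi_x$ with kernel $x^d$, and set $\xi_x:=v_x\otimes\phi_x$. This identifies $\Fc$ with the projectivization of $\Nc$. Two flags $x,y$ are transverse if and only if
\[\tr(\xi_x\xi_y)=\phi_x(v_y)\phi_y(v_x)\neq0.\]
For $\Lambda\subset\Fc$, let $\widehat\Lambda:=\{\xi\in\Nc:[\xi]\in\Lambda\}$.

For $g\in\PGL(V)$, set
\[R(g):=\frac{\sigma_1}{\sigma_{d+1}}(g)\quad\text{and}\quad\rho(g):=\max\left\{\frac{\sigma_2}{\sigma_1}(g),\frac{\sigma_{d+1}}{\sigma_d}(g)\right\}.\]
Both are invariant under inversion, and change by bounded factors when $g$ is multiplied by elements of a compact set. The number $R(g)$ is the norm of the operator $\xi\mapsto g\cdot\xi$ on $\End(V)$.

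We write $g_n\to(a,b)$, and call $a,b\in\Fc$ the \emph{attracting} and \emph{repelling flags}, if $g_n\to v_a\otimes\phi_b$ and $g_n^{-1}\to v_b\otimes\phi_a$ in $\mathbb P(\End(V))$. This implies $\rho(g_n)\to0$. Conversely, by the singular value decomposition, every sequence with $\rho(g_n)\to0$ has such a subsequence. If $g_n\to(a,b)$ and $\xi_n\to\xi$, then up to sign
\begin{equation}\label{eq:ns}
R(g_n)^{-1}\,g_n\cdot\xi_n\to\tr(\xi\xi_b)\,\xi_a.
\end{equation}
In particular $g_nx\to a$ locally uniformly on the flags $x$ transverse to $b$.

\subsection{Classes of discrete groups}

We follow \cite[Section 2]{WYZ}. An infinite discrete group $\Gamma\subset\PGL(V)$ is \emph{projective divergent} if $\rho(\gamma)\to0$ as $\gamma\to\infty$ in $\Gamma$. Its \emph{limit set} $\Lambda_\Gamma$ is then the set of attracting flags of sequences in $\Gamma$. It is \emph{projective transverse} if moreover $\Lambda_\Gamma$ is transverse, in which case $\Gamma$ acts on $\Lambda_\Gamma$ as a convergence group.

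A point $x\in\Lambda_\Gamma$ is \emph{conical} if there is a sequence $\gamma_n\to(a,x)$ in $\Gamma$ with $\gamma_nx\to a'\neq a$. It is \emph{bounded parabolic} if its stabilizer is infinite, has no loxodromic element, and acts cocompactly on $\Lambda_\Gamma\setminus\{x\}$. A projective transverse group is \emph{projective Anosov} if every limit point is conical, and \emph{relatively projective Anosov} if every limit point is conical or bounded parabolic. Projective transverse groups with one or two limit points are relatively projective Anosov. In all other cases, the action on $\Lambda_\Gamma$ is non-elementary and minimal.

\begin{theorem}[Tukia \cite{Tuk}, Gerasimov \cite{Ger}]\label{thm:ger}
For a non-elementary minimal convergence action on a compact metrizable space, every point is conical or bounded parabolic if and only if the action on pairs of distinct points is cocompact.
\end{theorem}

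\begin{theorem}[\cite{KLP18,BPS}]\label{thm:gap}
If $\Gamma$ is infinite and finitely generated, with word length $|\cdot|$, and $\rho(\gamma)\lesssim e^{-c|\gamma|}$ for some $c>0$, then $\Gamma$ is projective Anosov.
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.16]{WYZ}, see also \cite{KOW}}]\label{thm:cocpt}
A projective Anosov group $\Gamma$ acts cocompactly on $\WH(\Lambda_\Gamma)$.
\end{theorem}

\section{Returns of the spacelike geodesic flow}\label{sec:returns}

The goal of this section is to translate between the derivative of the flow and the singular values of the elements that bring a flow line back to a compact set.

\subsection{A matrix model}

Use blocks of sizes $1$, $d-1$, $1$, and let $\mathsf L\subset\PGL(V)$ be the group of matrices $\diag(1,M,1)$. By \cite[Proposition 5.1]{WYZ}, $\T^1\Hb_\tau^d=\PGL(V)/\mathsf L$, and $\varphi^t$ is right multiplication by $\diag(e^t,I,e^{-t})$. The group $\mathsf L$ is the stabilizer of the pair of elementary matrices $(E_{1,d+1},E_{d+1,1})$. Hence, as in \cite{DMS1} and \cite[Section 5.5]{WYZ},
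\[\T^1\Hb_\tau^d=\{(\xi,\eta)\in\Nc\times\Nc:\tr(\xi\eta)=1\},\qquad\varphi^t(\xi,\eta)=(e^{2t}\xi,e^{-2t}\eta).\]
This is a closed subset of $\End(V)^2$. The vector $z=(\xi,\eta)$ has endpoints $z^+=[\xi]$ and $z^-=[\eta]$, and its negation is $\bar z:=(\eta,\xi)$. The only other flow line with these forward and backward endpoints is that of $(-\xi,-\eta)$.

The bundles $E_s$ and $E_u$ are tangent to the level sets of $\xi$ and of $\eta$, and $E_0$ is tangent to the flow. At $f\mathsf L$, the space $E_s$ consists of the velocities of the curves $f\exp(sY)\mathsf L$ with $Y$ strictly block upper triangular.

\subsection{Returns}

Let $K\subset\T^1\Hb_\tau^d$ be compact and, without loss of generality, invariant under negation. A \emph{return to $K$} is a triple $(z,t,g)\in K\times\Rb\times\PGL(V)$ such that
\[w:=g^{-1}\varphi^tz\in K.\]
We call $w$ its \emph{end}, and call the return \emph{forward} if $t\geqslant0$. Fix a compact set $\widehat K\subset\GL(V)$ with image $K$, and write $z=f\mathsf L$ and $w=k\mathsf L$ with $f,k\in\widehat K$. Then $g$ has a representative
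\begin{equation}\label{eq:normal}
g=fXk^{-1},\qquad X=\diag(e^t,M,e^{-t}),
\end{equation}
so $R(g)\asymp R(X)$ and $\rho(g)\asymp\rho(X)$. This normal form also appears in \cite[Lemma 5.10]{WYZ}. Define
\[\kappa:=\max\{e^{-t}\norm M,\ e^{-t}\|M^{-1}\|,\ e^{-2t}\},\]
where the terms with $M$ are omitted if $d=1$.

Each return gives two others: $(\bar z,-t,g)$, and the \emph{reversed return} $(\bar w,t,g^{-1})$, whose end is $\bar z$. Taking $\widehat K$ invariant under the exchange of the first and last columns, reversal replaces $M$ by $M^{-1}$ and preserves $\kappa$.

\begin{lemma}\label{lem:kappa}
The following hold for returns to $K$.
\begin{enumerate}
\item The norm of $\D(g^{-1}\circ\varphi^t)$ on $E_s|_z$, in any fixed metric, is $\asymp\kappa$.
\item $R(X)\geqslant e^{2|t|}$, and $\max\{1,\kappa\}\leqslant e^{-2t}R(X)\leqslant\max\{1,\kappa\}^2$.
\item $\rho(X)\geqslant\min\{\kappa,\kappa^{-1}\}$, and $\rho(X)=\kappa$ if $\kappa\leqslant1$.
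\end{enumerate}
\end{lemma}

\begin{proof}
The map $g^{-1}\circ\varphi^t$ sends $f\exp(Y)\mathsf L$ to $k\exp(X^{-1}YX)\mathsf L$. It therefore acts on the three blocks of $Y$ by $e^{-t}M$, $e^{-t}M^{-1}$ and $e^{-2t}$, which gives (1). The numbers $e^{-t}\norm X$ and $e^{-t}\|X^{-1}\|$ are at least $1$, and the larger one is $\max\{1,\kappa\}$. Since $e^{t}$ and $e^{-t}$ are singular values of both $X$ and $X^{-1}$, (2) and (3) follow.
\end{proof}

\begin{lemma}\label{lem:limits}
Let $(z_n,t_n,g_n)$ be returns to $K$ with $z_n\to z$ and with ends $w_n\to w$.
\begin{enumerate}
\item If $\kappa_n\to0$, then $t_n\to+\infty$ and $g_n\to(z^+,w^-)$.
\item If $g_n\to(a,b)$, and $w^+$ is transverse to $b$ or $z^-$ is transverse to $a$, then $\kappa_n\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $e^{-2t_n}\leqslant\kappa_n$, $e^{-t_n}X_n\to E_{1,1}$, and $e^{-t_n}X_n^{-1}\to E_{d+1,d+1}$. Now use \eqref{eq:normal} along any subsequence where $f_n$ and $k_n$ converge.

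(2) By reversal, we may assume that $w^+$ is transverse to $b$. Compare the norms of the first entries of $g_nw_n=\varphi^{t_n}z_n$. By \eqref{eq:ns}, this gives $R(g_n)\asymp e^{2t_n}$, so $\kappa_n$ is bounded by Lemma~\ref{lem:kappa}(2). Since $\rho(g_n)\to0$, Lemma~\ref{lem:kappa}(3) forces $\kappa_n\to0$.
\end{proof}

\section{The characterization of arbitrary discrete groups}\label{sec:char}

We deduce Theorem~\ref{thmA} from two propositions. In both, $U=\WH(\Lambda)$ is a convex flow space.

\begin{proposition}\label{prop:equiv}
If an infinite discrete group $\Gamma$ preserves $U$, the following are equivalent.
\begin{enumerate}
\item $U$ is good and contracting.
\item $\kappa_n\to0$ for all forward returns $(z_n,t_n,\gamma_n)$ to a compact subset of $U$ such that $\gamma_n\to\infty$ in $\Gamma$.
\item $\Gamma$ is projective transverse and $\Lambda_\Gamma\subset\Lambda$.
\end{enumerate}
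\end{proposition}

\begin{proposition}\label{prop:span}
If $\Lambda$ spans, then its stabilizer in $\PGL(V)$ acts properly on $U$, and $U$ is contracting for every discrete subgroup of this stabilizer.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Part (4) follows from Proposition~\ref{prop:span}, since the lines of an invariant set of flags span an invariant subspace.

(1) The backward direction and the inclusion $\Lambda_\Gamma\subset\Lambda_U$ follow from Proposition~\ref{prop:equiv}. So does the forward direction, with $U=\WH(\Lambda_\Gamma)$, if $\Gamma$ has at least two limit points. Suppose that $\Lambda_\Gamma=\{p\}$. For $\gamma\neq1$, neither $\phi_x(\gamma v_x)$ nor $\phi_x(\gamma^{-1}v_x)$ vanishes identically on $\Fc$, so $\gamma x$ is transverse to $x$ for an open dense set of $x$. By Baire's theorem, some flag $x$ is transverse to $p$ and to all $\gamma x$ with $\gamma\neq1$. Since $\gamma x\to p$ as $\gamma\to\infty$, the transverse set $\Lambda=\Gamma x\cup\{p\}$ is closed, and we take $U=\WH(\Lambda)$.

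(2) The action of $\Gamma\times\Rb$ on $U$ is cocompact if and only if that of $\Gamma$ on pairs of distinct points of $\Lambda_U$ is. This property passes to the closed subset $\Lambda_\Gamma$, so Theorem~\ref{thm:ger} gives both directions when $\Gamma$ is non-elementary. In the elementary case, we only need to check that the flow space chosen in (1) has this property. That is clear for two limit points. For one limit point, every pair can be moved to a pair containing the isolated point $x$, and such pairs form a compact set.

Suppose next that $y_n\to y$ in $\Lambda_U$ with $y_n\neq y$. Choose $\gamma_n$ so that the pairs $\gamma_n(y,y_n)$ stay in a compact set of distinct pairs. Then $\gamma_n\to\infty$, and we may assume $\gamma_n\to(a,b)$. If $y\neq b$, both $\gamma_ny$ and $\gamma_ny_n$ tend to $a$, which is impossible. So $y=b\in\Lambda_\Gamma$.

(3) The forward direction follows from Theorem~\ref{thm:cocpt} and Proposition~\ref{prop:equiv}. Conversely, let $x\in\Lambda_U$, and choose $z\in U$ with $z^+=x$. Cocompactness provides returns $(z,n,\gamma_n)$, $n\in\mathbb N$, to a fixed compact set. Pass to a subsequence along which their ends converge to some $w$. Since $U$ is contracting, Lemma~\ref{lem:limits}(1) gives $\gamma_n^{-1}\to(w^-,x)$, while $\gamma_n^{-1}x\to w^+\neq w^-$. Thus $x$ is a conical limit point.
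\end{proof}

\begin{remark}\label{rem:thick}
If $U$ has a thick-thin decomposition in the sense of \cite[Definition 4.14]{WYZ}, then $\Gamma\times\Rb$ acts cocompactly on $U$. Indeed, a flow line that misses the cocompact thick part would lie in a single horoball, and \cite[Proposition 4.8]{WYZ} excludes this. In the other direction, the weak hull of the limit set of a relatively projective Anosov group, if non-empty, has such a decomposition by \cite[Theorem 4.16]{WYZ}.
\end{remark}

\subsection{Contraction and transverse groups}

The proof of Proposition~\ref{prop:equiv} uses the fact that returns see the whole group.

\begin{lemma}\label{lem:every}
There is a compact set $K\subset U$ such that every $g\in\PGL(V)$ preserving $\Lambda$ occurs in a forward return $(z,t,g)$ to $K$.
\end{lemma}

\begin{proof}
Fix a metric $\mathsf d$ on $\Lambda$, of diameter $4r$ say, and let
\[K:=\{(\xi,\eta)\in U:\norm\xi=\norm\eta\text{ and }\mathsf d([\xi],[\eta])\geqslant r\}.\]
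This set is compact because $\Lambda$ is compact and transverse. The metric $\mathsf d'(x,y):=\mathsf d(g^{-1}x,g^{-1}y)$ also has diameter $4r$.

We claim that some pair is at distance at least $r$ in both metrics. Suppose not, and take $a,b$ with $\mathsf d(a,b)=4r$, so that $\mathsf d'(a,b)<r$. Every $x$ is at $\mathsf d$-distance at least $r$ from $a$ or from $b$, so $\mathsf d'(x,a)<2r$. Then no two points are at $\mathsf d'$-distance $4r$, a contradiction.

A flow line joining such a pair meets both $K$ and $gK$. This gives a return, which is forward after negating if necessary.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:equiv}]
If (1) holds, then properness forces $t_n\to+\infty$ in (2), and so $\kappa_n\to0$. If (2) holds, then the action is proper because $\kappa\geqslant1$ when $t=0$. Moreover $U$ is contracting, because $t_n\to+\infty$ forces $\gamma_n\to\infty$ by Lemma~\ref{lem:kappa}(2).

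By Lemma~\ref{lem:every} and Lemma~\ref{lem:limits}(1), (2) implies that every sequence $\gamma_n\to\infty$ has a subsequence with attracting and repelling flags in $\Lambda$. This is (3).

Finally, assume (3) and take returns as in (2). It is enough to treat subsequences along which $z_n$ converges, the ends converge to some $w$, and $\gamma_n\to(a,b)$. Then $b\in\Lambda$. If $w^-\neq b$, Lemma~\ref{lem:limits} applied to $(\bar z_n,-t_n,\gamma_n)$ gives $-t_n\to+\infty$, which is absurd. So $w^-=b$ is transverse to $w^+$, and $\kappa_n\to0$ by Lemma~\ref{lem:limits}(2).
\end{proof}

\subsection{Spanning endpoint sets}

\begin{proof}[Proof of Proposition~\ref{prop:span}]
The map $(\xi,\eta)\mapsto(\xi^T,\eta^T)$ preserves the flow and $E_s$, intertwines $g$ with $(g^T)^{-1}$, and exchanges lines and hyperplanes. So we may assume that the closed cone $\mathcal C:=\bigcup_{x\in\Lambda}x^1$ spans $V$. Fix a compact set $K\subset U$.

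We claim that for each $\epsilon>0$ there is $C_\epsilon$ such that, for all $f\in\widehat K$ and $v\in\mathcal C$, the block components of $f^{-1}v=(v_+,v_0,v_-)$ satisfy
\begin{equation}\label{eq:cone}
\norm{v_0}\leqslant\epsilon|v_+|+C_\epsilon|v_-|.
\end{equation}
Otherwise, normalizing $f^{-1}v$ and passing to a limit, we find $f\in\widehat K$ and $v\in\mathcal C$ with $v_-=0$ and $v_0\neq0$. Say $v\in x^1$ with $x\in\Lambda$. The equation $v_-=0$ says that $x^1$ lies in the hyperplane of the flag $(f\mathsf L)^+\in\Lambda$. By transversality $x=(f\mathsf L)^+$, so $v_0=0$. This contradiction proves the claim.

Now let $(z,t,g)$ be a return to $K$ with $g\Lambda=\Lambda$, written as in \eqref{eq:normal}. If $v\in\mathcal C$ and $k^{-1}v=(v_+,v_0,v_-)$, then $f^{-1}gv=(e^tv_+,Mv_0,e^{-t}v_-)$. Applying \eqref{eq:cone} to $gv\in\mathcal C$ gives
\[\norm{Mv_0}\leqslant\epsilon e^t|v_+|+C_\epsilon e^{-t}|v_-|.\]
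Letting $v$ run through a fixed basis of $V$ contained in $\mathcal C$, we get $\norm M\leqslant C(\epsilon e^t+C_\epsilon e^{-t})$, with $C$ depending only on $\widehat K$ and the basis. The reversed return gives the same bound for $M^{-1}$. Therefore
\[\kappa\leqslant C\epsilon+(CC_\epsilon+1)e^{-2t}.\]
Taking $t=0$ shows that the elements $g$ with $gK\cap K\neq\emptyset$ form a relatively compact set. Letting $t\to+\infty$ and then $\epsilon\to0$ proves contraction.
\end{proof}

\subsection{Endpoint sets that do not span}

Let $U=\WH(\Lambda)$ be any convex flow space, and set
\[V_1:=\sum_{x\in\Lambda}x^1,\qquad V_0:=\bigcap_{x\in\Lambda}x^d,\qquad W:=V_1/(V_1\cap V_0).\]
A group $\Gamma$ preserving $\Lambda$ has an induced representation $\pi:\Gamma\to\PGL(W)$. Such subquotients are familiar for Anosov representations, see \cite{BCLS}.

\begin{proposition}\label{prop:subquotient}
Let $\Gamma$ be an infinite discrete group preserving $U$.
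\begin{enumerate}
\item $U$ is good for $\Gamma$ if and only if $\pi$ has finite kernel and discrete image.
\item In that case $\pi(\Gamma)$ is projective transverse. It is relatively projective Anosov if $\Gamma\times\Rb$ acts cocompactly on $U$, and projective Anosov if $\Gamma$ does.
\item If $\Lambda$ does not span, then some infinite cyclic discrete subgroup of $\PGL(V)$ fixes $U$ pointwise.
\end{enumerate}
\end{proposition}

\begin{proof}
Each $\xi\in\widehat\Lambda$ has image in $V_1$ and vanishes on $V_0$. So it induces $\xi_W\in\End(W)$, and $\tr(\xi_W\eta_W)=\tr(\xi\eta)$. Hence $[\xi]\mapsto[\xi_W]$ is a homeomorphism from $\Lambda$ onto a closed transverse set $\Lambda_W$ of flags of $W$, whose lines span $W$. The map $(\xi,\eta)\mapsto(\xi_W,\eta_W)$ is then a $\pi$-equivariant homeomorphism $U\to\WH(\Lambda_W)$ commuting with the flows. Now (1) and (2) follow from Proposition~\ref{prop:span} and Theorem~\ref{thmA}.

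For (3), choose $0\neq u\in V_0$ and a covector $\psi\neq0$ that vanishes on $V_1$, with $\psi(u)\geqslant0$. The element $g=I+u\otimes\psi$ commutes with all of $\widehat\Lambda$, and $R(g^n)\to\infty$.
\end{proof}

\begin{remark}\label{rem:reducible}
Contraction cannot be dropped from Theorem~\ref{thmA}. Let $\Gamma_0=\langle a,b\rangle\subset\SL(2,\Rb)$ be a Schottky group with $a=\diag(\lambda,\lambda^{-1})$ and $\lambda>1$. Choose a homomorphism $\chi:\Gamma_0\to\Rb_{>0}$ with $\chi(a)=\lambda$, and embed $\Gamma_0$ in $\PGL(3,\Rb)$ by $\gamma\mapsto\diag(\gamma,\chi(\gamma))$. The map $\xi\mapsto\diag(\xi,0)$ carries $\WH(\Lambda_{\Gamma_0})$ to a good flow space that is cocompact and topologically transitive. However, the powers of $a$ have $\sigma_1=\sigma_2$.
\end{remark}

\subsection{Other semisimple groups}\label{sec:semisimple}

Let $\mathsf G$ be a connected semisimple real algebraic group. Let $\theta$ be a non-empty set of simple roots that is invariant under the opposition involution and meets every non-compact simple factor. By \cite[Section 3]{GGKW}, there are an irreducible representation $\tau:\mathsf G\to\PGL(V)$ and an equivariant algebraic embedding $\iota:\mathsf G/\mathsf P_\theta\to\Fc$ with the following properties. Two flags are transverse if and only if their images are. A sequence $g_n$ is $\theta$-divergent if and only if $\rho(\tau(g_n))\to0$, and $\iota$ matches the attracting flags.

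The kernel of $\tau$ is compact, so $\tau$ is proper. Thus an infinite discrete group $\Gamma\subset\mathsf G$ is $\theta$-transverse, relatively $\theta$-Anosov or $\theta$-Anosov if and only if $\tau(\Gamma)$ has the corresponding projective property. Theorem~\ref{thmA} applies to $\tau(\Gamma)$ even when this group is reducible. The image under $\iota$ of a Zariski dense set spans, so we also obtain the following.

\begin{corollary}
An infinite discrete subgroup of $\mathsf G$ that preserves a closed, transverse, Zariski dense subset of $\mathsf G/\mathsf P_\theta$ is $\theta$-transverse.
\end{corollary}

\section{Cocompact weak hulls without convexity}\label{sec:nonconvex}

In Sections~\ref{sec:max}--\ref{sec:exp} we prove Theorem~\ref{thmB}, so $\Gamma$, $\Lambda$ and $U=\WH(\Lambda)$ satisfy its hypotheses. Theorem~\ref{thmC} is proved in Section~\ref{sec:example}.

\subsection{Maximal returns}\label{sec:max}

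Lemma~\ref{lem:every} is no longer available. Its substitute comes from a standard consequence of strong irreducibility, in the spirit of \cite{AMS}.

\begin{lemma}\label{lem:generic}
Let $\Lambda_0\subset\Fc$ be non-empty and $\Gamma$-invariant.
\begin{enumerate}
\item There are a finite set $F\subset\Lambda_0$ and $c\in(0,1)$ such that for all $v\in V$ and $\phi\in V^*$, some $x\in F$ satisfies $|\phi(v_x)|\geqslant c\norm\phi$ and $|\phi_x(v)|\geqslant c\norm v$.
\item Suppose that $\Lambda_0$ is closed and minimal, and $O\subset\Lambda_0$ is non-empty and relatively open. Then the $v_x$, $x\in O$, span $V$, and the $\phi_x$, $x\in O$, span $V^*$. Consequently, the flags transverse to a given flag are dense in $\Lambda_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identity component $\mathsf H$ of the Zariski closure of $\Gamma$ acts irreducibly on $V$ and $V^*$. Fix $x_0\in\Lambda_0$. For non-zero $v$ and $\phi$, each of the conditions $\phi(v_{hx_0})\neq0$ and $\phi_{hx_0}(v)\neq0$ defines a non-empty Zariski open set of $h\in\mathsf H$. So any finitely many of them are met by one element of $\Gamma\cap\mathsf H$. Compactness of the unit spheres gives (1).

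In (2), finitely many translates of $O$ cover $\Lambda_0$. If the $v_x$, $x\in O$, did not span, all lines of $\Lambda_0$ would lie in finitely many hyperplanes, which we have just excluded. The dual statement is proved in the same way. Applying the two statements in turn gives the density.
\end{proof}

Fix $F\subset\Lambda$ and $c$ as in (1). Given $g\in\Gamma$, apply (1) first to top singular directions of $g$ and $g^{-1}$, and then to the two factors of a rank one matrix. This gives $x,y\in F$ with
\begin{equation}\label{eq:norming}
\norm{g\cdot\xi_x}\geqslant c^2R(g)\quad\text{and}\quad|\tr((g\cdot\xi_x)\xi_y)|\geqslant c^4R(g).
\end{equation}
Put $\xi=\xi_x$ and $\eta=\pm\xi_y$, and choose the sign and $t\in\Rb$ so that $e^{2t}=\tr((g\cdot\xi)\eta)$. Then $c^4R(g)\leqslant e^{2t}\leqslant R(g)$, and
\begin{equation}\label{eq:max}
z:=(e^{-2t}g\cdot\xi,\ \eta)\quad\text{and}\quad w:=g^{-1}\varphi^tz=(\xi,\ e^{-2t}g^{-1}\cdot\eta)
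\end{equation}
belong to
\[K:=\{(\xi',\eta')\in U:\norm{\xi'},\norm{\eta'}\leqslant C_0\}\]
for any $C_0\geqslant c^{-4}$. We call a return of the form \eqref{eq:max}, with $\xi,\eta$ unit representatives of points of $F$ and $e^{2t}\geqslant c^4R(g)$, \emph{maximal}. The reverse of a maximal return is maximal, and $\kappa$ is bounded on maximal returns by Lemma~\ref{lem:kappa}(2).

Take $C_0$ so large that the translates of the interior of $K$ cover $U$. A \emph{track} of $z\in U$ is a function $s\mapsto\gamma_s\in\Gamma$ with $\gamma_s^{-1}\varphi^sz\in K$. If $|s-s'|\leqslant1$, then $\gamma_s^{-1}\gamma_{s'}$ lies in the finite set
\[S:=\{\gamma\in\Gamma:\gamma K\cap\varphi^{[-1,1]}K\neq\emptyset\}.\]
Since every element occurs in a return, $S$ generates $\Gamma$. For the associated word length,
\begin{equation}\label{eq:word}
|\gamma|\leqslant|t|+1\quad\text{for every return }(z,t,\gamma)\text{ to }K.
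\end{equation}

\subsection{From divergence to the Anosov property}

The next proof uses a connectedness argument of the kind found in \cite{BG}.

\begin{proof}[Proof of Theorem~\ref{thmB}, \textup{(2)}$\Rightarrow$\textup{(1)}]
By properness, $E_s|_U$ has a continuous $\Gamma$-invariant metric. Let $N(z,t)$ be the norm of $\D\varphi^t$ on $E_s|_z$. This function is continuous, $\Gamma$-invariant and submultiplicative along the flow, and $N\asymp\kappa$ on returns to $K$. Choose $A\geqslant2$ with $N\leqslant A$ on maximal returns.

Since $\Gamma$ is divergent and cocompact, Lemma~\ref{lem:kappa} shows that $\min\{N,N^{-1}\}\to0$ uniformly on $U$ as $t\to+\infty$. So there is $T>0$ such that $N(z,t)\notin[A^{-1},A]$ for all $z\in U$ and $t\geqslant T$.

All but finitely many $\gamma\in\Gamma$ occur in a maximal return $(z,t,\gamma)$ with $t\geqslant T$. For such a return $N(z,t)<A^{-1}$. By connectedness, $N(\varphi^sz,t')<A^{-1}$ for all $s\in\Rb$ and $t'\geqslant T$. Cutting $[0,t]$ into $\lfloor t/T\rfloor$ intervals of length at least $T$ gives $N(z,t)\leqslant2^{-\lfloor t/T\rfloor}$. By Lemma~\ref{lem:kappa}(3) and \eqref{eq:word}, $\rho(\gamma)\lesssim2^{-|\gamma|/T}$. Hence $\Gamma$ is projective Anosov by Theorem~\ref{thm:gap}.

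By Lemma~\ref{lem:generic}(1), every repelling flag is transverse to a point of $\Lambda$, so $\Lambda_\Gamma\subset\Lambda$. Conversely, let $x\in\Lambda$. The same lemma gives $y\in\Lambda_\Gamma$ transverse to $x$. Take $z\in U$ with $(z^+,z^-)=(x,y)$, and returns $(z,n,\gamma_n)$ to a fixed compact set. Pass to a subsequence along which the ends converge and $\gamma_n\to(a,b)$. If $y=a$, then $x$ is transverse to $a$, and Lemma~\ref{lem:limits} applied to $(\bar z,-n,\gamma_n)$ gives $-n\to+\infty$. So $y\neq a$, and these two limit points are transverse. Lemma~\ref{lem:limits} now gives $x=a\in\Lambda_\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}, \textup{(1)}$\Rightarrow$\textup{(3)}]
Let $\Oc=\Gamma(K\times K)$. If $(\varphi^tz,\varphi^tz')\in\Oc$ for all $t$, then $z$ and $z'$ have a common track $(\gamma_s)$. By Proposition~\ref{prop:equiv}, $U$ is contracting. So by Lemma~\ref{lem:limits}(1), the forward endpoints of $z$ and $z'$ both equal the attracting flag of a subsequence of $(\gamma_n)$. Negation gives the same for the backward endpoints.
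\end{proof}

\subsection{From expansiveness to divergence}\label{sec:exp}

Assume now that the flow is expansive. All hypotheses pass to non-empty closed invariant subsets of $\Lambda$, so we may assume that $\Lambda$ is minimal.

Let $z=(\xi,\eta)$ and $z'=(\xi',\eta)$ be points of $U$ with the same second entry, and let $(\gamma_s)$ be a track of $z$. Their \emph{separation} at time $s$ is
\[\Delta(s):=e^{2s}\norm{\gamma_s^{-1}\cdot(\xi'-\xi)}.\]
It is the distance between the first entries of $\gamma_s^{-1}\varphi^sz$ and $\gamma_s^{-1}\varphi^sz'$.

\begin{lemma}\label{lem:sep}
There is $\delta>0$ with the following property. For every $\epsilon>0$ there is $T>0$ such that, for all $z$, $z'$ and $(\gamma_s)$ as above, if $\Delta\leqslant\delta$ on $[s_0-T,s_0+T]$, then $\Delta(s_0)\leqslant\epsilon$.
\end{lemma}

\begin{proof}
Let $\Oc_\delta$ be the compact set of pairs $((\xi,\eta),(\xi',\eta))\in K\times U$ with $\norm{\xi'-\xi}\leqslant\delta$. Choose $\delta$ with $\Oc_\delta\subset\Oc$. By properness, $\Gamma\Oc_\delta$ is closed.

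Suppose that the conclusion fails for some $\epsilon$. After translating by $\Gamma$ and the flow, we get pairs in $\Oc_\delta$ with $\norm{\xi'-\xi}>\epsilon$ whose orbits stay in $\Gamma\Oc_\delta$ for $|s|\leqslant n$, for every $n$. A limit pair stays in $\Oc$ for all time, so $[\xi']=[\xi]$. Since $\tr(\xi'\eta)=\tr(\xi\eta)=1$, it has $\xi'=\xi$, a contradiction.
\end{proof}

We first use this on a single periodic flow line.

\begin{lemma}\label{lem:prox}
$\Gamma$ contains a biproximal element that is diagonalizable over $\mathbb C$, and its attracting flag lies in $\Lambda$.
\end{lemma}

\begin{proof}
The group $\mathsf H$ from Lemma~\ref{lem:generic} is reductive and has positive dimension, so its non-trivial semisimple elements contain a non-empty Zariski open set. Since $\Gamma$ is finitely generated, Selberg's lemma gives a torsion free subgroup of finite index in $\Gamma\cap\mathsf H$, which is Zariski dense in $\mathsf H$. Hence $\Gamma$ contains a semisimple element $h$ of infinite order.

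Let $\lambda_+$ and $\lambda_-$ be the largest and smallest moduli of eigenvalues of a representative of $h$, and let $P_\pm$ be the corresponding spectral projections. By discreteness, $\lambda:=\lambda_+/\lambda_->1$. Along a suitable sequence $n\to+\infty$, we have $(h/\lambda_+)^n\to P_+$ and $(h/\lambda_-)^{-n}\to P_-$. So the maps $\xi\mapsto P_\pm\xi P_\mp$ preserve the closed cone $\widehat\Lambda\cup\{0\}$.

By Lemma~\ref{lem:generic}(1), there are $x,y\in\Lambda$ with $\tr(P_+\xi_xP_-\xi_y)\neq0$. Put $\eta:=P_-\xi_yP_+$, and for $x'\in\Lambda$ near $x$ put
\[\zeta(x'):=\frac{P_+\xi_{x'}P_-}{\tr(\xi_{x'}\eta)},\qquad z(x'):=(\zeta(x'),\eta)\in U.\]
The operators $\xi\mapsto\lambda^{\pm n}h^{-n}\cdot\xi$, $n\in\Zb$, are uniformly bounded on $P_\pm\End(V)P_\mp$. Thus, with $n(s):=\lfloor2s/\log\lambda\rfloor$, the points $h^{-n(s)}\varphi^sz(x)$ stay in a compact set. By properness, for a track $(\gamma_s)$ of $z(x)$, the elements $\gamma_s^{-1}h^{n(s)}$ range over a finite set. So the separation of $z(x)$ and $z(x')$ is $\lesssim\norm{\zeta(x')-\zeta(x)}$ at all times.

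By Lemma~\ref{lem:sep}, $\zeta$ is constant near $x$. Hence the vectors $P_+v_{x'}$ are proportional to each other for $x'$ near $x$, and so are the covectors $\phi_{x'}P_-$. By Lemma~\ref{lem:generic}(2), $P_+$ and $P_-$ have rank one. The attracting flag of $h$ is $[\zeta(x)]\in\Lambda$.
\end{proof}

From now on, choose $F$ inside the orbit of this attracting flag, and choose $c$, $K$ and $\delta$ accordingly. Consider maximal returns $(z_n,t_n,g_n)$ with $g_n\to\infty$ and with $\xi$ and $\eta$ in \eqref{eq:max} independent of $n$. Then $t_n\to+\infty$. Let $(\gamma_{n,s})$ be a track of $z_n$ with $\gamma_{n,0}=1$ and $\gamma_{n,t_n}=g_n$. The main estimate says that these tracks make no detours.

\begin{lemma}\label{lem:detour}
Uniformly in $n$ and $0\leqslant s\leqslant t_n$,
\[R(\gamma_{n,s}^{-1}g_n)\lesssim e^{2(t_n-s)}\quad\text{and}\quad R(\gamma_{n,s})\lesssim e^{2s}.\]
\end{lemma}

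To state what we use about separations, define operators on $\End(V)$ by
\[B_{n,s}u:=e^{2(s-t_n)}(\gamma_{n,s}^{-1}g_n)\cdot u.\]
The first estimate of Lemma~\ref{lem:detour} says that they are uniformly bounded. In any case $\norm{B_{n,s}\xi}\leqslant C_0$, since $B_{n,s}\xi$ is the first entry of $\gamma_{n,s}^{-1}\varphi^sz_n$. Suppose that $\xi+u\in\widehat\Lambda$ with $u$ small. Put $r:=e^{-2t_n}\tr((g_n\cdot u)\eta)$, so that $|r|\leqslant c^{-4}\norm u$. Then
\[z_n':=\left(e^{-2t_n}g_n\cdot\frac{\xi+u}{1+r},\ \eta\right)\in U,\]
and the separation of $z_n$ and $z_n'$ is
\begin{equation}\label{eq:sep}
\Delta_n(s)=\frac{\norm{B_{n,s}u-rB_{n,s}\xi}}{|1+r|}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmB}, \textup{(3)}$\Rightarrow$\textup{(2)}, assuming Lemma~\ref{lem:detour}]
Every sequence tending to infinity in $\Gamma$ has a subsequence $(g_n)$ as above for which $g_n/\norm{g_n}$ converges to a matrix $Z$. It suffices to show that $Z$ has rank one.

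Let $x=[\xi]$, and let $x'\in\Lambda$ be close to $x$. Write $x'=[\xi+u]$ with $u$ small. By \eqref{eq:sep} and the first estimate of Lemma~\ref{lem:detour}, $\Delta_n\leqslant\delta$ on $[0,t_n]$ for all $n$. Lemma~\ref{lem:sep} gives $\Delta_n(t_n/2)\to0$. By the second estimate,
\[\Delta_n(0)\leqslant e^{-t_n}R(\gamma_{n,t_n/2})\,\Delta_n(t_n/2)\to0.\]
The first entry of $z_n$ has norm at least $1$, so the distance between the flags $g_nx'$ and $g_nx$ tends to $0$. Maximality gives $Zv_x\neq0$, and therefore $Zv_{x'}\in\Rb Zv_x$. By Lemma~\ref{lem:generic}(2), these vectors $v_{x'}$ span $V$. So $Z$ has rank one.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:detour}]
The second estimate is the first one for the reversed returns, with the tracks $s\mapsto g_n^{-1}\gamma_{n,t_n-s}$. So we only need to bound $\norm{B_{n,s}}$. By \eqref{eq:word} and $R(g_n)\leqslant c^{-4}e^{2t_n}$, there is $C_1$ such that
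\begin{equation}\label{eq:ends}
\norm{B_{n,s}}\leqslant C_1^{1+\min\{s,\,t_n-s\}}.
\end{equation}

\textbf{Step 1: points of $\Lambda$ at all small scales.}
By the choice of $F$, the flag $[\xi]$ is the attracting flag of a biproximal element $h\in\Gamma$. Let $\Theta$ be the scalar multiple of $u\mapsto h\cdot u$ that fixes $\xi$. Then $\Theta^k$ converges to a projection $\Pi$ onto $\Rb\xi$, and $\Pi\xi_y\neq0$ exactly when $y$ is transverse to the repelling flag of $h$. The set
\[\mathcal U:=\{u\in\ker\Pi:\xi+u\in\widehat\Lambda\}\]
is invariant under $\Theta^{\pm1}$. Choose a basis $u_1,\dots,u_m\in\mathcal U$ of its span. By the density in Lemma~\ref{lem:generic}(2), the span of $\xi,u_1,\dots,u_m$ contains $\widehat\Lambda$. Put
\[\mu_n(k):=\sup_{0\leqslant s\leqslant t_n}\ \max_i\norm{B_{n,s}\Theta^ku_i}.\]
By the first inequality in \eqref{eq:norming}, $\norm{B_{n,s}}\lesssim1+\mu_n(0)$. For fixed $n$, $\mu_n(k)\to0$ as $k\to\infty$. Finally, each $\Theta^{-1}u_i$ is a linear combination of the $u_j$, so there is $C_2>1$, independent of $n$ and $k$, with
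\[\mu_n(k)\leqslant C_2\,\mu_n(k+1).\]

\textbf{Step 2: choosing the scale.}
Suppose that the operators $B_{n,s}$ are unbounded. Then $\mu_n(0)\to\infty$ along a subsequence. Let $k_n\geqslant0$ be the least integer with $\mu_n(k_n)\leqslant\delta/2$. Then $k_n\to\infty$ and $\mu_n(k_n)>\delta/(2C_2)$. Choose $s_n\in[0,t_n]$ and $u^{(n)}\in\{\Theta^{k_n}u_1,\dots,\Theta^{k_n}u_m\}$ with
\[\|B_{n,s_n}u^{(n)}\|>\frac\delta{2C_2}.\]
Since $u^{(n)}\to0$, we have $\norm{B_{n,s_n}}\to\infty$. So $s_n\to\infty$ and $t_n-s_n\to\infty$ by \eqref{eq:ends}.

Now apply \eqref{eq:sep} with $u=u^{(n)}\in\mathcal U$. It gives $\Delta_n(s)=\|B_{n,s}u^{(n)}\|+o(1)$, uniformly on $[0,t_n]$. For large $n$, therefore, $\Delta_n\leqslant\delta$ on $[0,t_n]$, while $\Delta_n(s_n)\geqslant\delta/(4C_2)$. This contradicts Lemma~\ref{lem:sep}.
\end{proof}

\begin{remark}
Strong irreducibility cannot be weakened to irreducibility in Theorem~\ref{thmB}. Let a Schottky group $\Gamma_0\subset\SL(2,\Rb)$ act on the first factor of $\Rb^2\otimes\Rb^2$, and let the signed permutation matrices act on the second. The resulting group is irreducible and not divergent. It preserves the set of flags $[\xi\otimes E_{i,i}]$ with $[\xi]\in\Lambda_{\Gamma_0}$ and $i=1,2$. The weak hull of this set consists of two copies of $\WH(\Lambda_{\Gamma_0})$, so the action on it is proper, cocompact and expansive.
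\end{remark}

\subsection{Cocompact weak hulls with parallel flow lines}\label{sec:example}

The groups in Theorem~\ref{thmC} are ping-pong groups in which one generator has an attracting set rather than an attracting flag. Dynamics of this kind occur for the extended geometrically finite groups of Weisman \cite{Wei}. Here the point is their action on the weak hull.

\begin{proof}[Proof of Theorem~\ref{thmC}]
\textbf{Step 1: the group.}
Let $Q$ be the orthogonal projection onto the line through $(1,\dots,1)$, and let $P=I-Q$. No entry of $P$ or $Q$ vanishes. Let $b_0$ be a diagonal matrix whose entries are distinct primes in decreasing order. For $\lambda>1$ and $N\in\mathbb N$, set
\[a:=\lambda P+Q,\qquad b:=b_0^N,\qquad\Gamma:=\langle a,b\rangle.\]
Since $P$ has rank $d\geqslant2$, we have $\sigma_1(a^n)=\sigma_2(a^n)$ for $n>0$, so $\Gamma$ is not projective divergent. The Zariski closure of $\Gamma$ contains the diagonal torus, and its Lie algebra contains $Q$ modulo scalars. That Lie algebra contains every root component of $Q$, and all of them are non-zero. Hence $\Gamma$ is Zariski dense.

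The attracting and repelling flags of $b$ are $[E_{1,d+1}]$ and $[E_{d+1,1}]$. If $\xi$ and $\eta$ are elementary matrices, then $\tr(P\xi Q\eta)$ is an entry of $P$ times an entry of $Q$. So these two flags have compact neighborhoods $O_b$ and $O_{b^{-1}}$, transverse to each other, such that $\tr(P\xi Q\eta)\neq0$ for all $[\xi],[\eta]\in O:=O_b\cup O_{b^{-1}}$. It follows that the four compact sets
\[O_b,\qquad O_{b^{-1}},\qquad\{[P\xi Q]:[\xi]\in O\},\qquad\{[Q\xi P]:[\xi]\in O\}\]
are pairwise transverse. Let $O_{a^{\pm1}}$ be the closure of $\bigcup_{n\geqslant1}a^{\pm n}O$. We have
\[a^n\cdot\xi=\lambda^nP\xi Q+P\xi P+Q\xi Q+\lambda^{-n}Q\xi P.\]
So $O_a$ and $O_{a^{-1}}$ converge to the third and fourth of these sets as $\lambda\to\infty$. Also, $\norm{a\cdot\xi}\geqslant\lambda\norm{P\xi Q}$ and $\norm{a^{-1}\cdot\xi}\geqslant\lambda\norm{Q\xi P}$.

Choose first $\lambda$ and then $N$ large, using \eqref{eq:ns} for $b_0^{\pm N}$. Then the sets $O_s$, $s\in\{a^{\pm1},b^{\pm1}\}$, are pairwise transverse, and whenever $s'\neq s^{-1}$,
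\begin{equation}\label{eq:pp}
sO_{s'}\subset O_s\quad\text{and}\quad\norm{s\cdot\xi}\geqslant2\norm\xi\ \text{ for }[\xi]\in O_{s'}.
\end{equation}
In particular, $\Gamma$ is free on $a$ and $b$.

\textbf{Step 2: the invariant set.}
Let $\Lambda$ be the set of flags $x$ for which there is an infinite reduced word $s_1s_2\cdots$ with $x\in s_1\cdots s_nO_{s_{n+1}}$ for all $n\geqslant0$. By \eqref{eq:pp}, $\Lambda$ is non-empty, compact and invariant. The word is determined by $x$, since the sets $O_s$ are disjoint.

If the words of $x$ and $y$ begin with the same $n$ letters, then \eqref{eq:pp} and the invariance of the trace give $|\tr(\xi_x\xi_y)|\leqslant4^{-n}$. So transverse points of $\Lambda$ have different words, and some element of $\Gamma$ moves them into different sets $O_s$. Thus every flow line in $U:=\WH(\Lambda)$ has a translate that meets the compact set
\[K:=\{z=(\xi,\eta)\in U:\norm\xi=1,\text{ and }z^+,z^-\text{ lie in different sets }O_s\}.\]

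\textbf{Step 3: cocompactness.}
Let $z=(\xi,\eta)\in K$, with $z^+\in O_s$ and $z^-\in O_{s'}$. By \eqref{eq:pp}, the endpoints of $s^{-1}z$ lie in different sets, and so do those of $(s')^{-1}z$. Moreover $\norm{s^{-1}\cdot\xi}\leqslant\frac12$ and $\norm{(s')^{-1}\cdot\xi}\geqslant2$. Hence
\[\varphi^rz\in sK\quad\text{and}\quad\varphi^{-r'}z\in s'K\]
for some $r,r'\in[\frac12\log2,r_0]$, where $r_0:=\frac12\log\max\{R(a),R(b)\}$. Iterating, we see that the translates of $\varphi^{(-2r_0,2r_0)}K$ cover $U$. This set is relatively compact. It is also open in $U$, because each $O_s\cap\Lambda$ is open in $\Lambda$.

\textbf{Step 4: proper discontinuity.}
Let $\gamma=s_1\cdots s_n$ be reduced and let $z\in K$. One endpoint of $z$ lies outside $O_{s_1}$. By \eqref{eq:pp}, $\gamma^{-1}$ multiplies the norm of the corresponding entry of $z$ by at least $2^n$. So only finitely many translates of $\varphi^{[-2r_0,2r_0]}K$ meet this set. Together with Step 3, this shows that the action is properly discontinuous. In particular, $\Gamma$ is discrete.
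\end{proof}

\section{Uniform hyperbolicity of weak hulls}\label{sec:hyp}

In this section we prove Theorem~\ref{thmD}. The metric is a weighted version of the classical adapted metric of hyperbolic dynamics, and its construction needs no description of cusps.

\begin{proof}[Proof of Theorem~\ref{thmD}]
Let $K\subset U$ be compact. By Proposition~\ref{prop:equiv}, the forward returns $(z,t,\gamma)$ to $K$ have $\kappa\leqslant1$ unless $\gamma$ lies in a finite set. For $\gamma$ in that set, $X$ and $t$ are bounded. So by Lemma~\ref{lem:kappa}, all forward returns to $K$ satisfy
\begin{equation}\label{eq:compare}
R(\gamma)\asymp e^{2t}\quad\text{and}\quad\kappa\asymp\rho(\gamma),
\end{equation}
with constants depending on $K$. Since $\Gamma$ is closed under inversion, we also have $b_\Gamma=2\liminf_{\gamma\to\infty}\bigl(-\log\rho(\gamma)/\log R(\gamma)\bigr)$.

Suppose first that an invariant metric contracts $E_s$ at rate $b$. Taking $K$ as in Lemma~\ref{lem:every}, we get $\rho(\gamma)\lesssim R(\gamma)^{-b/2}$ for all $\gamma\in\Gamma$. Thus $b\leqslant b_\Gamma$.

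Now let $0<b<b'<b_\Gamma$, so that $\rho(\gamma)\lesssim R(\gamma)^{-b'/2}$. Fix a continuous invariant metric $|\cdot|$ on $E_s|_U$, and an exhaustion $K_1\subset K_2\subset\cdots$ of $U$ by compact sets, each in the interior of the next. By \eqref{eq:compare}, there are constants $1\leqslant C_1\leqslant C_2\leqslant\cdots$ with
\[|\D\varphi^t(v)|\leqslant C_ie^{-b't}|v|\quad\text{whenever }t\geqslant0,\ v\in E_s|_z,\text{ and }z,\varphi^tz\in\Gamma K_i.\]
Choose a continuous invariant function $\omega:U\to(0,1]$ with $\omega\leqslant C_{i+1}^{-1}$ outside $\Gamma K_i$, for every $i$. By considering the least $i\geqslant j$ with $\varphi^tz\in\Gamma K_i$, we see that
\[\omega(\varphi^tz)\,|\D\varphi^t(v)|\leqslant C_je^{-b't}|v|\quad\text{for all }z\in\Gamma K_j,\ v\in E_s|_z\text{ and }t\geqslant0.\]
Therefore the integral
\[\norm v^2:=\int_0^\infty e^{2bt}\,\omega(\varphi^tz)^2\,|\D\varphi^t(v)|^2\,dt\]
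converges locally uniformly, and defines a continuous invariant metric on $E_s|_U$. A change of variables gives $\norm{\D\varphi^s(v)}\leqslant e^{-bs}\norm v$ for $s\geqslant0$.

Negation commutes with $\Gamma$, reverses the flow, and exchanges $E_s$ and $E_u$. Use it to transport this metric to $E_u|_U$. Finally, give the generator of the flow length one, and declare the three bundles orthogonal.
\end{proof}

\begin{thebibliography}{GGKW}

\bibitem[AMS]{AMS} H. Abels, G. Margulis and G. Soifer, \emph{Semigroups containing proximal linear maps}, Israel J. Math. 91 (1995).

\bibitem[BG]{BG} J. Bochi and N. Gourmelon, \emph{Some characterizations of domination}, Math. Z. 263 (2009).

\bibitem[BPS]{BPS} J. Bochi, R. Potrie and A. Sambarino, \emph{Anosov representations and dominated splittings}, J. Eur. Math. Soc. 21 (2019).

\bibitem[BCLS]{BCLS} M. Bridgeman, R. Canary, F. Labourie and A. Sambarino, \emph{The pressure metric for Anosov representations}, Geom. Funct. Anal. 25 (2015).

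\bibitem[DMS1]{DMS1} B. Delarue, D. Monclair and A. Sanders, \emph{Locally homogeneous Axiom A flows I: projective Anosov subgroups and exponential mixing}, arXiv:2403.14257.

\bibitem[DMS2]{DMS2} B. Delarue, D. Monclair and A. Sanders, \emph{Locally homogeneous Axiom A flows II: geometric structures for Anosov subgroups}, arXiv:2502.20195.

\bibitem[Ger]{Ger} V. Gerasimov, \emph{Expansive convergence groups are relatively hyperbolic}, Geom. Funct. Anal. 19 (2009).

\bibitem[GGKW]{GGKW} F. Gu\'eritaud, O. Guichard, F. Kassel and A. Wienhard, \emph{Anosov representations and proper actions}, Geom. Topol. 21 (2017).

\bibitem[GW]{GW} O. Guichard and A. Wienhard, \emph{Anosov representations: domains of discontinuity and applications}, Invent. Math. 190 (2012).

\bibitem[KL]{KL} M. Kapovich and B. Leeb, \emph{Relativizing characterizations of Anosov subgroups, I}, arXiv:1807.00160.

\bibitem[KLP1]{KLP17} M. Kapovich, B. Leeb and J. Porti, \emph{Anosov subgroups: dynamical and geometric characterizations}, Eur. J. Math. 3 (2017).

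\bibitem[KLP2]{KLP18} M. Kapovich, B. Leeb and J. Porti, \emph{A Morse lemma for quasigeodesics in symmetric spaces and Euclidean buildings}, Geom. Topol. 22 (2018).

\bibitem[KOW]{KOW} D. M. Kim, H. Oh and Y. Wang, \emph{Properly discontinuous actions, growth indicators, and conformal measures for transverse subgroups}, arXiv:2306.06846.

\bibitem[Lab]{Lab} F. Labourie, \emph{Anosov flows, surface groups and curves in projective space}, Invent. Math. 165 (2006).

\bibitem[Rug]{Rug} R. O. Ruggiero, \emph{Expansive dynamics and hyperbolic geometry}, Bol. Soc. Brasil. Mat. 25 (1994).

\bibitem[Tuk]{Tuk} P. Tukia, \emph{Conical limit points and uniform convergence groups}, J. Reine Angew. Math. 501 (1998).

\bibitem[WYZ]{WYZ} T. Wang, Z. Yao and T. Zhang, \emph{Geometric finiteness in paracomplex hyperbolic spaces}, arXiv:2609.07628.

\bibitem[Wei]{Wei} T. Weisman, \emph{An extended definition of Anosov representation for relatively hyperbolic groups}, arXiv:2205.07183.

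\bibitem[ZZ]{ZZ} F. Zhu and A. Zimmer, \emph{Relatively Anosov representations via flows I: theory}, arXiv:2207.14737.

\end{thebibliography}

\end{document}
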